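\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{MainTheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Alt}{Alt}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aff}{\mathbb A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}

\title[GHH degeneration and minimal models]{Gulbrandsen--Halle--Hulek degeneration and the minimal models of a relative symmetric product}
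\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For an arbitrary semistable degeneration of surfaces, triple points allowed, we construct a Gulbrandsen--Halle--Hulek degeneration of Hilbert schemes of points as a GIT quotient. We show that it is isomorphic to the model obtained from the relative symmetric product by Nagai's method, and we compute its relative ample cone. When there is no triple point, we classify all projective crepant models of the relative symmetric product in terms of regular subdivisions of cubes.
\end{abstract}

\maketitle

\section*{Introduction}

A degeneration of surfaces $S\to C$ induces a degeneration of their Hilbert schemes of $n$ points, and one would like to fill in the central fiber of the latter in a good way. Even when $S\to C$ is semistable, the relative Hilbert scheme and the relative symmetric product $X=\Sym^n(S/C)$ are badly singular. What one can ask for is a minimal model of $X$. By a \emph{crepant model} of $X$ we mean a normal variety with a projective crepant birational morphism to $X$. It is a \emph{minimal model} if it is $\QQ$-factorial and terminal.

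Two constructions are available when the central fiber $S_0$ has no triple point. Gulbrandsen, Halle and Hulek \cite{GHH} assume that the dual graph of $S_0$ is bipartite, and take a GIT quotient $I^n_{S/C}$ of the relative Hilbert scheme of Li's expanded degeneration \cite{L}. We call it the \emph{GHH degeneration}. Nagai \cite{N18} works with the family $\Aff^3\to\Aff^1$ given by $t=xy$. He takes a small toric resolution $\tilde Z$ of $(S/C)^n$, puts $Z=\tilde Z/\fS_n$, and patches local Hilbert--Chow morphisms to a minimal model $Y^{(n)}\to Z$. In \cite[Theorem 4.3.1]{N21} he proves that $I^n_{S/C}\cong Y^{(n)}$ for this family.

Since then, Gulbrandsen, Halle, Hulek and Zhang \cite{GHHZ} have studied the Hilbert--Chow morphism of $I^n_{S/C}$ for projective bipartite families. They proved that $I^n_{S/C}$ is a dlt model, and compared it for $n=2$ with the earlier model of \cite{N08}. In the presence of triple points there are proper Deligne--Mumford stacks of subschemes of expansions, due to Maulik--Ranganathan \cite{MR}, Tschanz \cite{T} and Shafi--Tschanz \cite{ST}. Tschanz points out that her stable locus is not given by a single GIT condition.

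Nagai's theorem leaves two questions. Does it hold for every semistable degeneration? And, as minimal models are not unique, which one has been found twice, and what are the others?

To state our answers, let $E$ be the exceptional divisor of the Hilbert--Chow morphism $\Psi:I^n_{S/C}\to Z$, both of which we construct for every $S\to C$. A $\QQ$-divisor $D=\Psi^*A-\frac k2E$ with $k\geqslant0$ has an ample model $Y(D)$ over $X$, and every crepant model of $X$ is of this form. Suppose for a moment that there is no triple point, and let $p$ be a point of $(S/C)^n$ with $r$ entries on double curves. The components of the central fiber through $p$ are indexed by the vertices of $[0,1]^r$, that is, by subsets $J$ of these entries. So $A$ is described near $p$ by a function $\psi(J)$. For a partition $\pi$ of the $r$ entries into blocks of coinciding points, let $q_\pi(J)$ be the number of pairs in $J$ that lie in one block. Let $\Sigma_{p,\pi}(D)$ be the regular subdivision of $[0,1]^r$ with heights $\psi-kq_\pi$.

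\begin{MainTheorem}[=Theorems \ref{comparison}, \ref{ample cone} and \ref{classification}]
Let $S\to C$ be any semistable degeneration of quasi-projective surfaces, and let $n\geqslant2$.
\begin{enumerate}[\rm(1)]
\item The GIT construction and Nagai's construction can both be carried out, and they give the same minimal model $I^n_{S/C}\cong Y^{(n)}$ of $X$. It is the only crepant model of $Z$ other than $Z$ itself.
\item $Y(D)=I^n_{S/C}$ if and only if $k>0$ and the pull-back of $A$ has positive degree on every exceptional line of $\tilde Z$ over a transversal ordinary double point of $(S/C)^n$, the degree being greater than $k$ when the two entries on double curves coincide.
\item If $S_0$ has no triple point, then $Y(D)$ dominates $Y(D')$ if and only if $k>0$ or $k'=0$, and $\Sigma_{p,\pi}(D)$ refines $\Sigma_{p,\pi}(D')$ for all $p$ and $\pi$.
\end{enumerate}
\end{MainTheorem}

For the family $t=xy$, part (1) contains Nagai's theorem. Part (3) determines all crepant models of $X$ and all morphisms between them. For the same family it gives exactly $3$ minimal models when $n=2$, and exactly $20$ when $n=3$, of which $7$ are dlt. When there are triple points we determine the chamber of $I^n_{S/C}$, but we do not classify the other minimal models.

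For (1) we use the blowing-ups of \cite{T}, with a linearization for which one GIT quotient suffices. The semistable locus of the self-product turns out to be a torsor over $\tilde Z$, and the comparison follows without computing stabilizers. In (3), the subdivision $\Sigma_{p,\pi}(D)$ describes a toric locus in $Y(D)$. It consists of the subschemes lying on parallel curves transverse to the double curves, one curve for each block of $\pi$. The point is that these loci detect every wall. To prove it, we span the sections of $D$ by products of determinants and apply a basis exchange argument to their valuations.

\section{Small resolutions of fiber products}

\subsection{Setting}
We work over $\CC$. Let $C$ be a smooth affine curve with an \'etale morphism $t:C\to\Aff^1$ that vanishes at a single point $0$. A subscript $0$ denotes the fiber over this point. A \emph{semistable degeneration} is a morphism $S\to C$ from a smooth quasi-projective variety, smooth over $C\setminus\{0\}$ with irreducible general fiber, such that $S_0$ is a reduced simple normal crossing divisor.

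We always fix a decomposition $S_0=B_0+\dots+B_d$ into smooth, possibly disconnected, divisors. For instance, one may list the irreducible components in any order. The bipartite case of \cite{GHH} is $d=1$. If $x_c$ is a local equation of $B_0+\dots+B_{c-1}$, we get a \emph{chain}
\[
1\mid x_1\mid x_2\mid\dots\mid x_d\mid t,
\]
whose members $x_c$ are well defined up to units.

\subsection{Shuffles}
A \emph{shuffle} of several chains is a total ordering of their members that respects the order in each chain.

\begin{lemma}\label{shuffles}
Let $T$ be the fiber product over $C$ of finitely many semistable degenerations. Let $\hat T$ be its blowing-up along the product of the ideals $(x,x')$, where $x$ and $x'$ are members of different chains. Then $\hat T\to T$ is a small resolution. It is covered by the open sets $\hat T_y$ on which $1\mid y_1\mid\dots\mid y_L\mid t$, where $y=(y_1,\dots,y_L)$ runs over the shuffles. On $\hat T_y$ the successive quotients define smooth divisors that cross normally.
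\end{lemma}

\begin{proof}
For a factor $S$, choose local equations $b_c$ of the $B_c$ with product $t$. The map $(p,g)\mapsto(g_cb_c(p))_c$, with $g_c\in\CC^*$ and $\prod g_c=1$, is a smooth morphism to $\Aff^{d+1}$. So we may assume that every factor is of the form $\Aff^{d+1}\to\Aff^1$, $t=b_0\cdots b_d$.

Then $T$ is the toric variety of the cone over a product of simplices $\{0\leqslant u_1\leqslant\dots\leqslant u_d\leqslant1\}$, where $u_c$ is the order of $x_c$. The blowing-up cuts this product by all hyperplanes $u=u'$. The chambers correspond to the shuffles, and the chart of $y$ is $\Spec\CC[y_1,y_2/y_1,\dots,t/y_L]$. All vertices of the chambers have coordinates $0$ or $1$, so they are vertices of the product of simplices. Hence the resolution is small.
\end{proof}

From now on $S\to C$ has relative dimension two, and $n\geqslant2$. We put
\[
\tilde X=(S/C)^n,\qquad X=\tilde X/\fS_n,\qquad N=nd,
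\]
and write $x_{ic}$ for the pull-back of $x_c$ from the $i$-th factor. Lemma \ref{shuffles} gives an $\fS_n$-equivariant small projective resolution $\tilde Z\to\tilde X$, and we put $Z=\tilde Z/\fS_n$. For the family $t=xy$ these are the varieties $\tilde Z^{(n)}$ and $Z^{(n)}$ of \cite{N18}.

\section{The self-product of an expanded degeneration and its quotient}

\subsection{Expanded degeneration and GHH linearization}
Let $C[N]=C\times_{\Aff^1}\Aff^{N+1}$, where $t=t_1\cdots t_{N+1}$. It carries the chain $s_l=t_1\cdots t_l$ for $1\leqslant l\leqslant N$, and we set $s_0=1$, $s_{N+1}=t$. Let $S[N]$ be the resolution of $S\times_CC[N]$ given by Lemma \ref{shuffles}. For $d=1$ it is Li's expanded degeneration, and for $d=2$ it is that of \cite{T}. In a toric chart, each $t_l$ is the product of its own group of coordinates. So $S[N]\to C[N]$ is flat, and it is smooth wherever each $x_c$ is a unit times one of $s_0,\dots,s_{N+1}$.

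The torus $G=\{g\in(\CC^*)^{N+1}\mid g_1\cdots g_{N+1}=1\}$ acts on $C[N]$ and $S[N]$. The weights $\tau_l$ of $s_1,\dots,s_N$ form a basis of its characters. By flatness, the self-product $W[N]=(S[N]/C[N])^n$ is integral. It is therefore the blowing-up of $\tilde X\times_CC[N]$ along
\[
\mathfrak a=\prod_{i=1}^n\prod_{c=1}^d\prod_{l=1}^N(x_{ic},s_l).
\]
Let $L=\prod_{c,l}(x_c,s_l)\cO_{S[N]}$ and $\mathcal L=L^{\boxtimes n}=\mathfrak a\cO_{W[N]}$. We twist the natural linearization by a fractional character, so that the invariant sections of $\mathcal L^m$ are those of natural weight
\begin{equation}\label{linearization}
m\sum_{l=1}^N(N-\theta_l)\tau_l,\qquad \theta_l=\frac{lN}{N+1}.
\end{equation}
Note that $l-1<\theta_l<l$. For $d=1$ this is the GHH linearization \cite[\S3.2]{N21}. Stability is understood locally over $X$, on which $G$ acts trivially.

\subsection{GIT quotient of $W[N]$}
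For a shuffle $y=(y_1,\dots,y_N)$ of the $x_{ic}$, let $W_y\subset W[N]$ be the open set on which every $y_l/s_l$ is a unit. The following extends \cite[Theorem 3.3.1]{N21}.

\begin{theorem}\label{torsor}
The semistable locus $W[N]^{ss}$ is the union of the $W_y$. It is smooth over $C[N]$, and it is an $\fS_n$-equivariant $G$-torsor over $\tilde Z$.
\end{theorem}

\begin{proof}
On $W_y$ the bundle $\mathcal L^{N+1}$ is generated by
\[
\prod_{l=1}^N\Big(\prod_{j<l}y_j^{N+1}\Big)\,y_l^{N+1-l}\,s_l^{\,l}\,s_l^{(N+1)(N-l)},
\]
which has the weight \eqref{linearization} with $m=N+1$. So $W_y\subset W[N]^{ss}$.

Conversely let $w$ be semistable. For large $m$, sections of $\mathcal L^m$ are elements of $\mathfrak a^m$. Hence some invariant section that does not vanish at $w$ is the product of a function on $\tilde X$, a monomial $\prod t_l^{e_l}$, and $m$ generators chosen from each ideal $(x_{ic},s_l)$. Suppose that $x_{ic}$ is chosen $n_l$ times in total among the ideals with index $l$. Invariance means that
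\[
n_l=m\theta_l+e_l-e_{l+1}\qquad(1\leqslant l\leqslant N).
\]
At $w$, each $x_{ic}$ divides or is divisible by each $s_l$, and every chosen generator divides the other one.

Suppose that $t_l(w)=0$, so that $e_l=0$. Let $\alpha$ be the number of $x_{ic}$ not divisible by $s_l$, and $\beta\leqslant\alpha$ the number of those dividing $s_{l-1}$. Then
\[
m\alpha\leqslant n_l\leqslant m\theta_l<ml,\qquad m\beta\geqslant n_{l-1}\geqslant m\theta_{l-1}>m(l-2),
\]
where the bound on $\alpha$ is trivial for $l=N+1$ and that on $\beta$ for $l=1$. Thus $\alpha=\beta=l-1$. In other words, exactly $l-1$ of the $x_{ic}$ divide $s_{l-1}$, and the others are divisible by $s_l$. As this holds whenever $t_l(w)=0$, the $x_{ic}$ can be numbered $y_1,\dots,y_N$ so that each $y_l/s_l$ is a unit. Exchanging members that differ by units, we may take $y$ to be a shuffle. So $w\in W_y$.

On $W_y$ we have $y_1\mid\dots\mid y_N$. The universal property of blowing-up gives a morphism $W[N]^{ss}\to\tilde Z$, and the inverse image of $\tilde Z_y$ is $W_y$. Locally over $\tilde X$, the units $s_l/y_l$ define an equivariant morphism $W_y\to\tilde Z_y\times G$. Its inverse is obtained by putting $s_l=\tau_ly_l$, which makes $\mathfrak a$ invertible. So we have a torsor. Smoothness over $C[N]$ holds because each $x_{ic}$ is a unit times some $s_l$.
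\end{proof}

\section{Hilbert--Chow morphism and the comparison theorem}

\subsection{GHH degeneration}
Let $\mathcal H\subset\Hilb^n(S[N]/C[N])$ be the inverse image of $W[N]^{ss}/\fS_n$ under the Hilbert--Chow morphism. As in \cite{GHH}, we polarize the Hilbert scheme by $\mathcal M_\ell=\det(L^\ell)^{[n]}$ with $\ell$ large and divisible.

Then $\mathcal H$ is both the stable and the semistable locus. Indeed, $\mathcal M_\ell$ is the tensor product of a fixed ample bundle $\mathcal M_{\ell_0}$ and a high power of the bundle induced by $\mathcal L$. A point is semistable (resp.\ stable) if and only if its weight polyhedron contains the origin (resp.\ in its interior). These polyhedra add under tensor products, only finitely many of them occur, and $\mathcal L$ has no strictly semistable point by Theorem \ref{torsor}.

We define the \emph{GHH degeneration} by
\[
I=I^n_{S/C}=\mathcal H/G.
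\]
For $d=1$ it is the quotient of \cite{GHH}, by the stability criterion \cite[Theorem 2.10]{GHH}. By Fogarty's theorem \cite{F}, $\mathcal H$ is smooth over $C[N]$. So $I$ has only quotient singularities.

The Hilbert--Chow morphism descends to a projective birational morphism $\Psi:I\to Z$, which is an isomorphism outside the divisor $E$ of non-reduced subschemes. The corresponding divisor of $\mathcal H$ is flat over $C[N]$ with irreducible general fiber, so $E$ is irreducible. Let $\Delta_{ij}\subset\tilde Z$ be the closure of the diagonal $\{p_i=p_j\}$ over $t\neq0$. The order of a function along $E$ is half the order of its pull-back along $\Delta_{ij}$.

\subsection{Nagai's construction}
Let $\tilde q\in\tilde Z$ have stabilizer $\Gamma\subset\fS_n$. The group $\Gamma$ acts on the fiber of the torsor $W[N]^{ss}\to\tilde Z$ through a homomorphism $\Gamma\to G$. The kernel $\Gamma^0$ is the stabilizer of any point $(p_1,\dots,p_n)$ of this fiber. Hence it is the Young subgroup generated by the transpositions $(i\;j)$ with $p_i=p_j$, that is, with $\tilde q\in\Delta_{ij}$.

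Each $p_i$ is a smooth point of a fiber of $S[N]$. So the tangent space $T_{\tilde q}\tilde Z$, as a representation of $\Gamma^0$, is the sum of two copies of the permutation representation and a trivial line. For a small $\Gamma$-stable analytic neighborhood $\tilde U$ of $\tilde q$, the quotient $\tilde U/\Gamma^0$ is thus isomorphic to an open subset of $\Sym^n(\Aff^2)\times\Aff^1$. Let $\hat U\to\tilde U/\Gamma^0$ be the restriction of the usual Hilbert--Chow resolution. For the family $t=xy$, Nagai defines $Y^{(n)}$ by patching the quotients of the $\hat U$ by $\Gamma/\Gamma^0$; see \cite[\S4.4 and Lemma 4.6.1]{N21}.

Let $\mathcal J_m\subset\cO_Z$ be the ideal of functions vanishing to order at least $2m$ along every $\Delta_{ij}$.

\begin{theorem}\label{comparison}
Let $S\to C$ be any semistable degeneration of surfaces.
\begin{enumerate}[\rm(1)]
\item The action of $\Gamma/\Gamma^0$ lifts to $\hat U$, and the quotients patch together to a variety $Y^{(n)}$. There are isomorphisms over $Z$
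\[
Y^{(n)}\cong\Proj_Z\bigoplus_{m\geqslant0}\mathcal J_m\cong I.
\]
\item $I$ is a minimal model of $X$, and the only crepant models of $Z$ are $Z$ and $I$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{discrepancy}
The divisor $K_X$ is $\QQ$-Cartier. The discrepancy of $E$ is zero, and every other exceptional divisor over $X$ has positive discrepancy.
\end{lemma}

\begin{proof}
The variety $\tilde X$ is a local complete intersection, $\tilde X\to X$ is \'etale in codimension one, and $Z\to X$ is small. So $K_X$ is $\QQ$-Cartier and $(Z,Z_0)$ is crepant to $(X,X_0)$. By \cite[Proposition 5.20]{KM} and its proof, $(Z,Z_0)$ is log canonical, and its log canonical centers are images of strata of $\tilde Z_0$. Over $t\neq0$ the lemma holds because the Hilbert--Chow morphism is a crepant resolution.

We claim that $\fS_n$ acts freely at a general point of each stratum. The inverse image of the stratum in $W[N]^{ss}$ is locally defined by the vanishing of some $t_l$, so its fibers over $C[N]$ are locally products of $n$ surfaces. If a non-trivial permutation fixes the image of $(p_1,\dots,p_n)$, then $p_j=gp_i$ for some $i\neq j$ and some $g\in G$ with $g^{n!}=1$. There are finitely many such $g$, so this fails at a general point.

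Now let $F$ be a divisor with center in $X_0$. Its discrepancy is
\[
a(F,X)=a(F,X,X_0)+\ord_Ft\geqslant-1+1=0.
\]
If equality holds, then the center of $F$ on $Z$ is a log canonical center and $\ord_Ft=1$. By the claim, $Z$ is smooth and $Z_0$ has normal crossings at a general point of this center. So the center has codimension one, and $F$ is not exceptional.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $\mu:Y\to Z$ be a projective birational morphism from a normal variety, with no exceptional divisor other than $E$. Recall that $Z$ is $\QQ$-factorial. If $E$ does not appear on $Y$, then $\mu$ is an isomorphism. Otherwise a $\mu$-ample divisor is a pull-back plus a multiple of $E$, and the multiple is negative by the negativity lemma. Hence
\[
Y=\Proj_Z\bigoplus_m\mu_*\cO_Y(-mE)=\Proj_Z\bigoplus_m\mathcal J_m.
\]
This applies to $I$ and, by Lemma \ref{discrepancy}, to every crepant model of $Z$. The same lemma shows that $I$ is crepant and terminal, which proves (2).

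The negative of the exceptional divisor of the usual Hilbert--Chow morphism is relatively ample \cite{H}. So $\hat U$ is the $\Proj$ of the algebra whose $m$-th piece consists of the $\Gamma^0$-invariant functions on $\tilde U$ vanishing to order at least $2m$ along the $\Delta_{ij}$. The group $\Gamma/\Gamma^0$ acts on this algebra, and the invariants are $\bigoplus\mathcal J_m$. This proves (1).
\end{proof}

\section{Crepant models of the relative symmetric product}

\subsection{Divisors and subdivisions}\label{divisors}
Let $\rho:I\to X$ be the natural morphism. Every $\QQ$-divisor on $I$ can be written uniquely as $D=\Psi^*A-\frac k2E$, with $A$ a $\QQ$-divisor on $Z$. For $k\geqslant0$ we put
\[
Y(D)=\Proj_X\bigoplus_a\rho_*\cO_I(aD),
\]
where $a$ runs over the multiples of a suitable integer.

\begin{proposition}\label{all models}
The crepant models of $X$ are exactly the $Y(D)$ with $k\geqslant0$. The divisor $E$ appears on $Y(D)$ if and only if $k>0$.
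\end{proposition}

\begin{proof}
Over an affine open subset of $X$, a small multiple of $D$ is $\QQ$-linearly equivalent to $K_I+\Delta$ with $(I,\Delta)$ klt. By \cite[Theorem 1.2]{BCHM}, such a pair has a log canonical model over $X$, since $\rho$ is birational. So $Y(D)$ exists and is a birational contraction of $I$, hence a crepant model. Over $t\neq0$ it is the relative Hilbert scheme if $k>0$, and $X$ if $k=0$.

Conversely, by Lemma \ref{discrepancy} a crepant model is isomorphic in codimension one to $I$ or to $Z$. Transport a relatively ample divisor to $I$ in the first case. In the second case, transport it to $Z$ and pull it back.
\end{proof}

Let $p=(p_1,\dots,p_n)\in\tilde X_0$, with stabilizer $\fS\subset\fS_n$. Let $\mathcal C_i$ be the ordered set of components of $S_0$ through $p_i$. Analytically near $p$ the variety $\tilde X$ is toric, and the components $F_\kappa$ of $\tilde X_0$ are indexed by $\kappa\in\prod\mathcal C_i$. They generate the analytic local class group. Indeed, toric singularities are rational, so the Picard group of $\tilde Z$ over a small neighborhood of $p$ is $H^2$ of the fiber, and this is generated by toric divisors \cite[Theorem 12.3.2]{CLS}. Thus the pull-back $\tilde A$ of $A$ to $\tilde Z$ satisfies
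\begin{equation}\label{psi}
\tilde A\sim_\QQ-\sum_\kappa\psi(\kappa)F_\kappa
\end{equation}
near $p$. Taking norms, we may assume that $\psi$ and the equivalence are $\fS$-invariant. The function $\psi$ is unique up to a sum of functions of one variable.

Suppose now that no $p_i$ is a triple point, and number the entries so that $p_1,\dots,p_r$ are those on double curves. Near such a $p_i$ choose coordinates $x_i,t/x_i,z_i$ on $S$, the same ones for equal points. We identify $\kappa$ with the set $J\subset\{1,\dots,r\}$ of those $i$ for which $x_i$ vanishes on $F_\kappa$, and hence with a vertex of $[0,1]^r$.

A partition $\pi$ of $\{1,\dots,r\}$ is \emph{admissible} if $p_i=p_j$ whenever $i$ and $j$ lie in one block. We put
\[
q_\pi(J)=\sum_{B\in\pi}\binom{\#(J\cap B)}2.
\]
For a function $\phi$ on the vertices of the cube, let $\Sigma(\phi)$ be the subdivision into the domains of linearity of the least concave function above $\phi$. We define
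\[
\Sigma_{p,\pi}(D)=\Sigma(\psi-kq_\pi).
\]
Only finitely many conditions occur in the next theorem, since $\psi$ is locally constant along the strata of $\tilde X_0$.

\begin{theorem}\label{classification}
Assume that $S_0$ has no triple point, and let $D,D'$ have $k,k'\geqslant0$. The birational map $Y(D)\dashrightarrow Y(D')$ is a morphism if and only if
\begin{enumerate}[\rm(i)]
\item $k>0$ or $k'=0$, and
\item $\Sigma_{p,\pi}(D)$ refines $\Sigma_{p,\pi}(D')$ for every $p\in\tilde X_0$ and every admissible $\pi$.
\end{enumerate}
The model $Y(D)$ is minimal if and only if $k>0$ and no small perturbation of $D$ changes any $\Sigma_{p,\pi}(D)$.
\end{theorem}

The last statement follows from the first. By Lemma \ref{discrepancy}, $Y(D)$ is terminal if and only if $k>0$. In this case it is isomorphic to $I$ in codimension one and $D$ is ample on it. So a divisor $D'$ is $\QQ$-Cartier on it if and only if $Y(D+\varepsilon D')=Y(D)$ for small $\varepsilon>0$.

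The first statement is analytically local over $X$. Over $t\neq0$ it amounts to (i), which we assume from now on. Near the image of $p$, the entries $p_{r+1},\dots,p_n$ contribute direct factors $\Sym^m(\Aff^2)$ to $X$. They contribute factors $\Hilb^m(\Aff^2)$ or $\Sym^m(\Aff^2)$ to $Y(D)$, according as $k>0$ or $k=0$. We may discard these factors. So for the rest of this section,
\[
\tilde X=\Spec\CC[t,\,x_i,\,t/x_i,\,z_i\mid1\leqslant i\leqslant r],\qquad X=\tilde X/\fS,
\]
where $\fS\subset\fS_r$ is a Young subgroup and $p$ is the origin. A $\CC^*$-action contracts this model to the origin. Hence $Y(D)\dashrightarrow Y(D')$ is a morphism as soon as it is one near the origin, and we must show that this is equivalent to (ii) at $p$.

\subsection{Products of determinants}
Let $M=\ZZ\times\ZZ^r$, and write $\chi^u=t^mx^\lambda$ for $u=(m,\lambda)\in M$. For a function $\phi$ on the vertices of the cube, put
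\[
P(\phi)=\Big\{u\in M_\RR\;\Big|\;m+\sum_{i\in J}\lambda_i\geqslant\phi(J)\text{ for all }J\Big\}.
\]
This is a polyhedron with recession cone $P(0)$, and its normal fan is the cone over $\Sigma(\phi)$.

Let $P\subset M_\RR$ be an $\fS$-invariant convex set and $k\geqslant0$ an integer. We denote by $R(P,k)$ the space of all $f\in\CC[M][z_1,\dots,z_r]$ such that
\begin{itemize}
\item all exponents $u\in M$ of $f$ lie in $P$,
\item $wf=\sgn(w)^kf$ for $w\in\fS$, and
\item $f\in(x_i-x_j,z_i-z_j)^k$ for every transposition $(i\;j)\in\fS$.
\end{itemize}
The order of $\chi^u$ along $F_J$ is $m+\sum_{i\in J}\lambda_i$. So for sufficiently divisible $a$,
\begin{equation}\label{sections}
H^0(aD)=R(aP(\psi),ak).
\end{equation}

We call $u$ \emph{dominant} if $\lambda_i\leqslant\lambda_j$ whenever $i<j$ lie in one $\fS$-orbit. Let $P_u$ be the convex hull of $\fS u$, and $\fS_u$ the stabilizer of $u$. For dominant $u,u'$ we have $P_u+P_{u'}=P_{u+u'}$. For $s\in\RR$, the vector $\lfloor u+s\rfloor$ is obtained by adding $s$ to every coordinate and rounding down. For $u\in M$ and $g\in\CC[z]$, put
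\[
\Alt(u,g)=\sum_{w\in\fS}\sgn(w)\,w(\chi^ug)\in R(P_u,1).
\]
If $g$ is a monomial, this is $t^m$ times a product of determinants, one for each orbit.

The next proposition refines to Newton polytopes the computation of leading terms by Cavey \cite{Ca}, and its proof follows the same idea. It is also an elementary form of the filtration of Coulomb branches by dominant coweights \cite[\S6]{BFN}.

\begin{proposition}\label{spanning}
{\rm(1)} For $k\geqslant1$, the space $R(P,k)$ is spanned by the products
\[
\prod_{s=0}^{k-1}\Alt\big(\lfloor(u+s)/k\rfloor,\,g_s\big)\in R(P_u,k),
\]
where $u\in P\cap M$ is dominant and $g_s\in\CC[z]$.

{\rm(2)} There are finitely many $f_j\in R(P_{u_j},k_j)$, with $u_j$ dominant, such that every $R(P,k)$ is spanned by the monomials $\prod f_j^{e_j}$ with $\sum e_ju_j\in P$ and $\sum e_jk_j=k$.
\end{proposition}

\begin{proof}
For dominant $u\in M$, put
\[
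V_{u,k}=\prod_{i<j,\ (i\;j)\in\fS}(z_j-z_i)^{\max(0,\,k-\lambda_j+\lambda_i)},\qquad
\Lambda(u,k)=V_{u,k}\,\CC[z]^{\fS_u}.
\]
Let $f\in R(P,k)$, and let $u$ be a dominant exponent of $f$ whose Euclidean norm $|\lambda|$ is maximal. We claim that the coefficient of $\chi^u$ lies in $\Lambda(u,k)$.

Fix $(i\;j)\in\fS$ with $i<j$, and let $e=\lambda_j-\lambda_i$. Consider the terms of $f$ with exponents on the line through $u$ in the direction of $x_i/x_j$. Their sum lies in $(x_i/x_j-1,z_i-z_j)^k$, because this ideal is homogeneous with respect to such lines. By maximality of $|\lambda|$, the sum is $\chi^u$ times a polynomial of degree at most $e$ in $x_i/x_j$. Expanding in powers of $x_i/x_j-1$, we see that all its coefficients are divisible by $(z_i-z_j)^{k-e}$ when $e<k$. So the coefficient of $\chi^u$ is divisible by $V_{u,k}$. Both transform under $\fS_u$ by $\sgn^k$, and the claim follows.

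The vectors $u^s=\lfloor(u+s)/k\rfloor$ are dominant with sum $u$. So the product in (1) lies in $R(P_u,k)$, and its coefficient of $\chi^u$ is the product of the coefficients of the $\chi^{u^s}$ in the factors. The $s$-th of these runs through $\Lambda(u^s,1)$.

The number of $s$ for which the $i$-th and $j$-th entries of $u^s$ agree is $\max(0,k-e)$. Hence $\prod_sV_{u^s,1}=V_{u,k}$. The ring $\CC[z]^{\fS_u}$ is generated by the power sums of the $z_i$ over the sets $\{i\in O\mid\lambda_i\leqslant c\}$, where $O$ is an orbit. Each of these sets is stable under some $\fS_{u^s}$. Therefore the products of elements of the $\Lambda(u^s,1)$ span $\Lambda(u,k)$. Subtracting a combination of products from $f$, we remove the exponents $\fS u$ and introduce only exponents of smaller norm. Induction proves (1).

For $k=0$ the same reduction works with the symmetrizations of $\chi^ug$. We have also shown that the graded algebra $\bigoplus_{u,k}\Lambda(u,k)$ is generated by its pieces with $k\leqslant1$. For $k\leqslant1$, the space $\Lambda(u,k)$ depends only on $k$ and $\fS_u$, and it is a finite $\CC[z]^\fS$-module. The dominant lattice points with a given stabilizer form a finitely generated module over the monoid they generate together with the $\fS$-fixed ones. So the algebra is finitely generated. Lifting homogeneous generators and repeating the induction gives (2).
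\end{proof}

\subsection{Toric loci}
Let $\pi$ be admissible, with Young subgroup $\fS_\pi\subset\fS$. Let $\rho_\pi\in M$ have $m=0$ and entries $0,1,2,\dots$ along each block. The convex hull $\Pi_\pi$ of $\fS_\pi\rho_\pi$ is the Newton polytope of $V_\pi=\prod(x_j-x_i)$, the product over the pairs $i<j$ lying in one block. The minimum of $\sum_{i\in J}\lambda_i$ on $\Pi_\pi$ is $q_\pi(J)$. Therefore
\begin{equation}\label{difference}
P(\psi-kq_\pi)=\{u\mid u+k\Pi_\pi\subset P(\psi)\}.
\end{equation}

\begin{lemma}\label{restriction}
Let $k\geqslant0$ be an integer, and let $c\in\CC^r$ have stabilizer $\fS_\pi$ in $\fS$. Restriction to $z=c$ maps $R(P(\psi),k)$ onto $V_\pi^k\cdot\CC[P(\psi-kq_\pi)\cap M]^{\fS_\pi}$.
\end{lemma}

\begin{proof}
A restriction is divisible by $V_\pi^k$ with $\fS_\pi$-invariant quotient. Newton polytopes add under products, so \eqref{difference} gives one inclusion.

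Conversely, choose $g\in\CC[z]$ that equals $1$ at $c$ and vanishes at the other points of $\fS c$. For $k=0$, symmetrize $\chi^ug$. For $k\geqslant1$, let $\bar u\in P(\psi-kq_\pi)\cap M$ be weakly increasing along each block, and put $u=\bar u+k\rho_\pi\in P(\psi)$. The vectors $u^s=\lfloor(u+s)/k\rfloor$ lie in the same Weyl chamber as $u$, and they are strictly increasing along each block. So $\prod_s\Alt(u^s,g)$ lies in $R(P(\psi),k)$, and it restricts to $V_\pi^k$ times a product of Schur polynomials for $\fS_\pi$ with highest weight $\bar u$. These products span the invariants, by triangularity.
\end{proof}

By the lemma and \eqref{sections}, the strict transform in $Y(D)$ of the image of $\{z=c\}$ is the quotient by $\fS_\pi$ of the toric variety of $\Sigma(\psi-kq_\pi)$. A morphism $Y(D)\to Y(D')$ restricts to a morphism between these quotients. Normalizing in $\CC(t,x)$, we get a birational morphism of the toric varieties. This proves that (ii) is necessary.

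\subsection{Valuations and basis exchange}
Fix a divisorial valuation $v$ of $K=\CC(t,x,z)$ that is non-negative on $\cO(\tilde X)$. Let $P$ be an invariant polytope, or an invariant polyhedron with recession cone $P(0)$. With the $f_j$ of Proposition \ref{spanning}, put
\[
h(P,k)=\min\Big\{\sum e_jv(f_j)\;\Big|\;e_j\in\RR_{\geqslant0},\ \sum e_ju_j\in P,\ \sum e_jk_j=k\Big\}.
\]
This is a linear program. It is bounded below, because $v(f_j)\geqslant\min_wv(\chi^{wu_j})$ and $v(\chi^u)\geqslant0$ on $P(0)$. For rational $P$ and $k$, and sufficiently divisible $a$, the number $a\,h(P,k)$ is the least value of $v$ on $R(aP,ak)$.

For dominant $u$, define
\[
\Omega(u)=h(P_u,1),\qquad\omega(u)=\min_gv(\Alt(u,g)),
\]
the second only for $u\in M$. The function $\Omega$ is convex and piecewise linear on the dominant cone, and $\Omega\leqslant\omega$ at lattice points. Moreover $h(P,1)$ is the minimum of $\Omega$ on the dominant part of $P$.

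For a linear function $\zeta$ on $M_\RR$, we write $\zeta_i$ for the coefficient of $\lambda_i$. The following lemma is the heart of the proof. The bijection used in it is a valuated form of Brualdi's basis exchange \cite{Br}.

\begin{lemma}\label{strings}
Let $u=(m,\lambda)\in M_\RR$ be dominant. Let $\zeta^+,\zeta^-$ be linear functions, each of which satisfies the following.
\begin{enumerate}[\rm(a)]
\item For $i,j$ in one orbit, $\zeta_i<\zeta_j$ if and only if $\lambda_i<\lambda_j$.
\item For $0\leqslant s<1$, the point $\lfloor u+s\rfloor$ minimizes $\omega+\zeta$ among dominant lattice points.
\end{enumerate}
Then there is an admissible $\pi$ such that $u-\rho_\pi$ is fixed by $\fS_\pi$, and $\zeta^+=\zeta^-$ on the subspace fixed by $\fS_\pi$.
\end{lemma}

\begin{proof}
The function $\omega$ is the sum of $m\,v(t)$ and one term for each orbit. Since $\omega+\zeta^\pm$ is bounded below, the coefficients of $m$ in $\zeta^+$ and $\zeta^-$ agree. So we may ignore $m$ and assume that $\fS=\fS_r$. Adding $(1,\dots,1)$ to the argument changes $\omega+\zeta^\pm$ by a constant, which must be zero. So (b) holds for all real $s$.

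Put $\xi=\zeta^+-\zeta^-$. We have to divide the indices into blocks on which $\lambda$ is an arithmetic progression with difference one and $\xi$ has sum zero. We do this separately for each class of the $\lambda_i$ modulo $\ZZ$. After translating $\lambda$, we may assume that the class is $Q=\{i\mid\lambda_i\in\ZZ\}$. Let $\mu'=\lfloor\lambda\rfloor$, and let $\mu$ be obtained from $\mu'$ by lowering the entries in $Q$ by one. Both minimize $\omega+\zeta^\pm$.

Let $\zeta=(\zeta^++\zeta^-)/2$. By (a), there is a strictly increasing $F:\RR\to\RR$ with $F(\lambda_i)=\zeta_i$. Choose $\varphi:\ZZ\to\RR$ with $\varphi(c)-\varphi(c-1)=F(c)$. Then $c\mapsto\varphi(c)-\zeta_ic$ takes its minimum exactly on $\{\mu_i,\mu'_i\}$.

Consider the bases of $K^r$ made of vectors $(x_i^cz_i^b)_i$ with $c\in\ZZ$ and $b\geqslant0$. We call $c$ the \emph{degree} of such a vector. The \emph{type} of a basis is the weakly increasing list $\nu$ of its degrees, and its \emph{weight} is $v(\det)+\sum\varphi(\nu_i)$. The least weight of a basis of type $\nu$ is
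\[
(\omega+\zeta)(\nu)+\sum_i\big(\varphi(\nu_i)-\zeta_i\nu_i\big).
\]
Both summands are minimal at $\mu$ and at $\mu'$. So there are bases $\mathcal B,\mathcal B'$ of types $\mu,\mu'$ that have least weight among all bases. Moreover, the type $\nu$ of any basis of least weight satisfies $\mu_i\leqslant\nu_i\leqslant\mu'_i$ and minimizes $\omega+\zeta$. It then minimizes both $\omega+\zeta^\pm$, so $\xi(\nu)=\xi(\mu)$.

Write $e'=\sum_{e\in\mathcal B}a_{e'e}e$ for $e'\in\mathcal B'$. By Cramer's rule, replacing $e$ by $e'$ in $\mathcal B$ changes the weight by
\[
v(a_{e'e})+\varphi(\deg e')-\varphi(\deg e)\geqslant0.
\]
As $\mathcal B$ and $\mathcal B'$ have the same weight, some term in the expansion of $\det(a_{e'e})$ has all these changes equal to zero. This gives a bijection $e\mapsto e'$ such that each single replacement yields a basis of least weight.

Let $e,e'$ have degrees $c,c'$, and let $\nu$ be the type after the replacement. Since $\mu\leqslant\nu\leqslant\mu'$, we have $c\leqslant c'$. The list $\nu$ is obtained from $\mu$ by raising, for each integer $b$ with $c<b\leqslant c'$, exactly one entry with $\lambda_i=b$. By (a), $\xi_i$ depends only on $\lambda_i$. As $\xi(\nu)=\xi(\mu)$, these values add up to zero over the interval $(c,c']$.

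Finally, the number of intervals $(c,c']$ that contain a given integer $b$ is
\[
\#\{i\mid\mu'_i\geqslant b\}-\#\{i\mid\mu_i\geqslant b\}=\#\{i\mid\lambda_i=b\}.
\]
So the non-empty intervals divide $Q$ into blocks as required.
\end{proof}

\subsection{Detection of walls}
Let $\cP\subset M_\RR\times[0,1]$ be an $\fS$-invariant rational polyhedron whose fibers $\cP(\eta)$ are non-empty with recession cone $P(0)$. For admissible $\pi$, put
\[
\cP_\pi=\{(u,\eta)\mid u+\Pi_\pi\subset\cP(\eta)\}.
\]
The function $h(\eta)=h(\cP(\eta),1)$ is convex and piecewise linear.

\begin{proposition}\label{corner}
If $h$ is not differentiable at $\eta_0\in(0,1)$, then some $\cP_\pi$ has a vertex with $\eta=\eta_0$.
\end{proposition}

\begin{proof}
\emph{Step 1.} We reduce to the case in which the following holds.
\begin{itemize}
\item[$(*)$] If a linear function $\zeta$ is maximal on a fiber of $\cP$ at $(m,\lambda)$, and $\zeta_i<\zeta_j$ for $i,j$ in one orbit, then $\lambda_i<\lambda_j$.
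\end{itemize}
Let $\Pi$ be the polytope $\Pi_\pi$ for the partition into orbits. The weak inequality in $(*)$ holds for every invariant polyhedron, and the strict one holds for $\Pi$. So $\cP^\varepsilon=\cP+\varepsilon\Pi$ satisfies $(*)$ for rational $\varepsilon>0$.

The value $h(\cP^\varepsilon(\eta),1)$ is piecewise linear and continuous in $(\eta,\varepsilon)$. As $\varepsilon\to0$, this function of $\eta$ therefore has corners tending to $\eta_0$. The polyhedra $(\cP^\varepsilon)_\pi$ for $\varepsilon\geqslant0$ are the slices of one polyhedron that contains no line. For small $\varepsilon$, their vertices lie on edges of it that start at vertices of $\cP_\pi$. So the proposition for the $\cP^\varepsilon$ implies it for $\cP$, and we may assume $(*)$.

\emph{Step 2.} Among the points where $\Omega$ is minimal on the dominant part of $\cP(\eta_0)$, let $u=(m,\lambda)$ be a rational one with $|\lambda|$ least. Every dominant $u'\in P_u$ other than $u$ has smaller norm, so $\Omega(u')>\Omega(u)$.

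For sufficiently divisible $a$, the value $a\Omega(u)$ is attained on $R(aP_u,a)$ by one of the products in Proposition \ref{spanning}(1). By the previous inequality, this product belongs to the exponent $au$ itself. Hence
\[
\Omega(u)\geqslant\frac1a\sum_{s=0}^{a-1}\omega\big(\lfloor u+s/a\rfloor\big).
\]
The points on the right have average $u$, and $\omega\geqslant\Omega$. Consequently, whenever $u$ minimizes $\Omega+\zeta$ on the dominant cone, $\zeta$ satisfies (b) of Lemma \ref{strings}.

\emph{Step 3.} Let $\beta^-<\beta^+$ be the two slopes of $h$ at $\eta_0$. The point $(u,\eta_0)$ minimizes $\Omega-\beta^\pm\eta$ on the dominant part of $\cP$. By linear programming duality, there are linear functions $\zeta^\pm$ such that $u$ minimizes $\Omega+\zeta^\pm$ on the dominant cone, and
\begin{equation}\label{dual}
(u,\eta_0)\text{ maximizes }\zeta^\pm+\beta^\pm\eta\text{ on }\cP.
\end{equation}
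Let $\lambda^*$ be the scalar product with $\lambda$. By the choice of $u$, it minimizes $\lambda^*$ among the minimum points of $\Omega$. So for small $\delta>0$ it minimizes $\Omega+\delta\lambda^*$ on the dominant part of $\cP(\eta_0)$. By duality again, $u$ minimizes $\Omega+\delta\lambda^*+\zeta^0$ on the dominant cone, for some $\zeta^0$ that is maximal on $\cP(\eta_0)$ at $u$.

The two functions $(\zeta^\pm+\zeta^0+\delta\lambda^*)/2$ satisfy (a) by $(*)$, and (b) by Step 2. Let $\pi$ be given by Lemma \ref{strings}, and put $\bar u=u-\rho_\pi$. Then $\bar u+\Pi_\pi$ is the convex hull of $\fS_\pi u$, so $(\bar u,\eta_0)\in\cP_\pi$.

Suppose that $\cP_\pi$ has no vertex with $\eta=\eta_0$. Then the smallest face containing $(\bar u,\eta_0)$ does not lie in this hyperplane. So for some $u^*$, the point $(\bar u+\varepsilon u^*,\eta_0+\varepsilon)$ lies in $\cP_\pi$ for all small $\varepsilon$ of either sign. Averaging over $\fS_\pi$, we may take $u^*$ to be fixed by $\fS_\pi$. Then $(u+\varepsilon u^*,\eta_0+\varepsilon)\in\cP$, and \eqref{dual} gives $\beta^\pm=-\zeta^\pm(u^*)$. But $\zeta^+(u^*)=\zeta^-(u^*)$ by Lemma \ref{strings}, a contradiction.
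\end{proof}

\begin{proof}[Conclusion of the proof of Theorem \ref{classification}]
Assume (i) and (ii). If $k=k'=0$, then $Y(D)$ is the quotient by $\fS$ of the product of $\Aff^r$ and the toric variety of $\Sigma(\psi)$, and likewise for $D'$. So (ii) for the partition into singletons gives the morphism.

Let $k>0$, and put $D''=D-\varepsilon D'$ for a small rational $\varepsilon>0$, so that $k''>0$. By (ii), for each $\pi$ the concave envelope of $\psi-kq_\pi$ depends linearly on the divisor in the cone spanned by $D'$ and $D''$. The polyhedra $P(\psi-kq_\pi)$ are therefore additive on this cone.

Take a rational segment $(\psi_\eta,1)$ in the cone, and let $\cP(\eta)=P(\psi_\eta)$. By \eqref{difference} and additivity, each $\cP_\pi$ is the convex hull of its two end fibers. So it has no vertex with $0<\eta<1$. By Proposition \ref{corner}, $h$ is affine on the segment. By homogeneity and continuity, $h(P(\psi),k)$ is linear on the whole cone.

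This holds for every valuation $v$. Hence, for sufficiently divisible $a$, the fractional ideals $H^0(aD)$ and $H^0(aD'')\cdot H^0(a\varepsilon D')$ on $X$ have the same integral closure. The normalized blowing-up of the first is $Y(D)$, and that of the second dominates $Y(D')$.
\end{proof}

\section{The chamber of the GHH degeneration}

\subsection{The ample cone}
We return to an arbitrary semistable degeneration. We call $p\in\tilde X_0$ a \emph{node} if exactly two of its entries are singular points of $S_0$, and neither is a triple point. The node is \emph{diagonal} if these two entries coincide. The nodes are the transversal ordinary double points of $\tilde X$, and the fiber of $\tilde Z$ over a node is a line $\ell_p$. In the notation \eqref{psi},
\[
\tilde A\cdot\ell_p=\psi(\emptyset)-\psi(\{1\})-\psi(\{2\})+\psi(\{1,2\}),
\]
where $x_i$ defines the first of the two components through $p_i$.

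\begin{theorem}\label{ample cone}
The divisor $D=\Psi^*A-\frac k2E$ is ample over $X$ if and only if $k>0$, $\tilde A\cdot\ell_p>0$ for every node $p$, and $\tilde A\cdot\ell_p>k$ for every diagonal node $p$.
\end{theorem}

Fix any $p\in\tilde X_0$. Near an entry $p_i$, choose coordinates $b_0,b_1,b_2$ on $S$ with $t=b_0\cdots b_e$, in the order of the components. Put $\xi_c=b_0\cdots b_{c-1}$ for $1\leqslant c\leqslant e$, and $\xi_c=b_c$ for $e<c\leqslant2$. We use the same coordinates for equal entries, and write $\xi_{ic}$ for $\xi_c$ on the $i$-th factor. The ideal
\begin{equation}\label{ideal}
\prod_{i<j,\ p_i=p_j}\ \prod_{c\leqslant e}(\xi_{ic},\xi_{jc})
\end{equation}
is invertible on $\tilde Z$, and defines a divisor $\sum q(\kappa)F_\kappa$. The contribution of one orbit of $\fS$ to $q(\kappa)$ is $\sum_c\binom{n_c}2$, where $n_c$ is the number of $i$ in the orbit such that $\xi_{ic}$ vanishes on $F_\kappa$.

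\begin{lemma}\label{free}
The divisor $\Theta=-\frac12E-\sum q(\kappa)F_\kappa$ is semiample over a neighborhood of the image of $p$.
\end{lemma}

\begin{proof}
Take a point of $\mathcal H$ over the image of $p$. We construct a section of a multiple of $\Theta$ that does not vanish there. It will be a product over the orbits of $\fS$, so we consider one orbit, of size $r$.

At each point of the support of the subscheme, each $\xi_c$ with $c\leqslant e$ is a unit times some $s_l$. Grouping the points according to these $s_l$, taken up to units, splits the subscheme into pieces $Z_\alpha$. Near $Z_\alpha$ we have $\xi_c=s_{\alpha c}\bar\xi_c$, with $s_{\alpha c}=1$ for $c>e$. The functions $(\bar\xi_1,\bar\xi_2)$ embed $Z_\alpha$ in $(\CC^*)^e\times\Aff^{2-e}$. So $\cO_{Z_\alpha}$ has a basis of monomials in $\bar\xi$ whose exponents form a Young diagram.

For each $c\leqslant e$, order the pieces so that each $s_{\alpha c}$ is divisible by the later ones. In this order, cut $\{0,\dots,r-1\}$ into consecutive intervals $J_{\alpha c}$ whose sizes are the lengths of the $Z_\alpha$. Translate the diagram of $Z_\alpha$ in the $c$-th direction, so that its $c$-th coordinates have the same sum as $J_{\alpha c}$. When sorted, these coordinates have gaps at most one. So they form a convex combination of the orderings of $J_{\alpha c}$.

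Let $\gamma_1,\dots,\gamma_r\in\QQ^2$ be the points of the translated diagrams, and let $a$ be an even common denominator. Put
\[
f=\prod_{\nu=0}^{a-1}\det\Big(\xi_i^{\lfloor\gamma_j+\nu/a\rfloor}\Big)_{i,j},\qquad \xi_i=(\xi_{i1},\xi_{i2}).
\]
For $c\leqslant e$, any $n_c$ of the $c$-th coordinates of the $\gamma_j$ add up to at least $\binom{n_c}2$. Rounding preserves the order of these coordinates, and $\sum_\nu\lfloor\gamma_j+\nu/a\rfloor=a\gamma_j$. So $f$ vanishes along $F_\kappa$ to order at least $a\sum_c\binom{n_c}2$. It also vanishes to order at least $a$ along the diagonals. Hence it gives a section of $a\Theta$.

Regard each determinant as a section of $\det\cO^{[n]}$, whose square is $\cO(-E)$, and take its Laplace expansion along the pieces. The exponents coming from $Z_\alpha$ form an integral translate of its diagram, and their $c$-th coordinates stay in $J_{\alpha c}$ for $c\leqslant e$. So the term in which each piece receives its own exponents is a monomial in the $s_{\alpha c}$ times a local generator. By the rearrangement inequality, every other term is divisible by this monomial times some $t_l$ that vanishes at our point.

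Thus $f$ is locally an equation of $\frac a2E$ times $\prod s_{\alpha c}^{\,a\sigma_{\alpha c}}$, where $\sigma_{\alpha c}$ is the sum of $J_{\alpha c}$. This monomial generates the $a$-th power of the part of \eqref{ideal} that belongs to the orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ample cone}]
Suppose that $D$ is ample. Then $k>0$ and $Y(D)=I=Y(D_0)$, where $D_0=\Psi^*A_0-\varepsilon E$ with $A_0$ ample over $X$ and $\varepsilon>0$ small. The proof of Theorem \ref{classification} is local, so it applies at a node $p$. The subdivision of the square is determined by the sign of $\tilde A\cdot\ell_p$ if $\pi$ has two blocks, and by that of $\tilde A\cdot\ell_p-k$ if it has one. These signs agree with those for $D_0$, which are positive.

Conversely, assume the inequalities. Near any $p\in\tilde X_0$ write $D\sim_\QQ\Psi^*A'+k\Theta$, where $A'$ is given by the function $\psi-kq$. The toric curves of $\tilde Z$ over $p$ correspond to pairs of shuffles that differ by exchanging two adjacent members from different chains $i$ and $j$. The degree of $A'$ on such a curve is the mixed second difference of $\psi-kq$ on a square in $\prod\mathcal C_i$. The sides of this square are pairs of consecutive elements of $\mathcal C_i$ and of $\mathcal C_j$.

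The difference of $\psi$ equals $\tilde A\cdot\ell_{p'}$ for the nodes $p'$ near $p$ on the corresponding stratum. If $p_i=p_j$ and the two sides are the same pair, then $p'$ can be chosen diagonal, and the difference of $q$ is $1$. Otherwise the difference of $q$ is $0$. So $A'$ is ample over a neighborhood of the image of $p$. Since $\Theta$ is $\Psi$-ample and, by Lemma \ref{free}, semiample, $D$ is ample there.
\end{proof}

\subsection{The family $t=xy$}
Let $S=\Aff^3\to\Aff^1$ be the family of \cite{N18,N21}. It is itself the local model of \S\ref{divisors}, with $r=n$ and $\fS=\fS_n$. So only the origin $p$ matters, and $\pi$ matters only through its block sizes. The function $\psi(J)$ depends only on $\#J$, and it is determined modulo affine functions by
\[
\delta_a=\psi(a-1)-2\psi(a)+\psi(a+1)\qquad(1\leqslant a\leqslant n-1).
\]
We normalize $k=1$.

\begin{corollary}
The minimal models of $X$, up to isomorphism over $X$, correspond bijectively to the open chambers of $\RR^{n-1}\ni(\delta_a)$ on which all the subdivisions $\Sigma(\psi-q_\pi)$ are constant. The chamber of $I\cong Y^{(n)}$ is given by $\delta_a>1$ for all $a$. For a minimal model $Y$, the pair $(Y,Y_0)$ is dlt if and only if $\delta_a>0$ for all $a$.
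\end{corollary}

\begin{proof}
The first two statements are Theorems \ref{classification} and \ref{ample cone}.

The log canonical places of $(X,X_0)$ come from monomial valuations along the strata of $\tilde Z_0$. So the generic point of every log canonical center of $(Y,Y_0)$ lies over the locus where the $z_i$ are distinct. There $Y$ is a free quotient by $\fS_n$ of an open subset of the product of $\Aff^n$ and the toric variety of $\Sigma(\psi)$. Hence $(Y,Y_0)$ is dlt if and only if $\Sigma(\psi)$ is a unimodular triangulation in which the vertices of each simplex have distinct cardinalities.

In that case a maximal simplex has vertices of every cardinality. So a dominant vertex $(m,\lambda)$ of $P(\psi)$ satisfies $\psi(a)=m+\lambda_1+\dots+\lambda_a$ for all $a$. The $\lambda_i$ are distinct, since otherwise the cell would have two vertices of the same cardinality. Thus $\delta_a=\lambda_{a+1}-\lambda_a>0$. Conversely, if all $\delta_a>0$, then $\Sigma(\psi)$ is the triangulation by shuffles.
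\end{proof}

\begin{example}
(1) For $n=2$ the walls are $\delta_1=0$ and $\delta_1=1$. There are three minimal models, and two of them are dlt.

(2) Let $n=3$. A direct computation with the affine dependences among the vertices of the cube gives the following walls.
\begin{itemize}
\item For three blocks: the lines $\delta_1=0$ and $\delta_2=0$, and the half-lines from $(0,0)$ in the directions $(2,-1)$ and $(-1,2)$.
\item For one block: the translates of these by $(1,1)$.
\item For two blocks: the four lines $\delta_a=0,1$, the segment from $(1,0)$ to $(0,1)$, the half-line from $(1,0)$ in the direction $(2,-1)$, and the half-line from $(0,1)$ in the direction $(-1,2)$.
\end{itemize}
The four lines cut the plane into $9$ regions. The segment adds one region, and each family of three parallel half-lines adds five. So $\Sym^3(S/C)$ has exactly $20$ minimal models. The $7$ chambers in the positive quadrant give the dlt ones.
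\end{example}

\end{document}
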